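\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\DD{{\mathcal D}}
\def\FF{{\mathcal F}}
\def\HH{{\mathcal H}}
\def\KK{{\mathcal K}}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\bbC{\mathbb{C}}
\def\bbR{\mathbb{R}}
\def\bbD{\mathbb{D}}
\def\bbT{\mathbb{T}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\hW}{\widehat W}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title[Numerical ranges of unitary dilations]{The intersection of the numerical ranges of the unitary dilations of a contraction}
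\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary contraction $T$ we compute, without taking closures, the intersection of the numerical ranges of its unitary dilations, and we do the same for numerical ranges of any rank. If both defect numbers equal $n\le\infty$, the $n$-dilations already produce this intersection, and inside the unit disc an explicit one-parameter family of them suffices. We deduce precisely when the intersection is the numerical range of $T$, as Halmos had conjectured it always is.
\end{abstract}

\maketitle

\section{Numerical ranges and unitary dilations}

All Hilbert spaces below are complex and separable, $\bbD$ is the open unit disc, and $\bbT$ is its boundary. Ranks and dimensions take values in $\{0,1,\dots,\infty\}$. For $1\le k\le\infty$, the \emph{rank $k$ numerical range} $\Lambda_k(T)$ of an operator $T$ on $\HH\ne\{0\}$ consists of the scalars $w$ such that the compression of $T$ to some subspace of dimension $k$ equals $w$. Thus $\Lambda_1(T)$ is the usual numerical range $W(T)$, a convex set whose closure contains the spectrum $\sigma(T)$. The essential spectrum is denoted by $\sigma_e(T)$.

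From now on $T$ is a contraction, $D_T=(1-T^*T)^{1/2}$, and $\DD_T=\overline{D_T\HH}$; the \emph{defect numbers} of $T$ are $\dim\DD_T$ and $\dim\DD_{T^*}$. A \emph{unitary dilation} of $T$ is a unitary operator $U$ on a space $\KK\supset\HH$ whose compression to $\HH$ is $T$. If both defect numbers equal $n\le\infty$, each unitary operator $\Omega:\DD_T\to\DD_{T^*}$ gives a unitary dilation
\begin{equation}\label{eq:UOmega}
U(\Omega)=\begin{pmatrix}T&D_{T^*}\Omega\\ D_T&-T^*\Omega\end{pmatrix}\quad\text{on }\HH\oplus\DD_T .
\end{equation}
We call these the \emph{$n$-dilations} of $T$. For finite $n$ they are, up to unitary equivalence, all the unitary dilations on $\HH\oplus\bbC^n$. Our subject is the set
\[
\hL_k(T)=\bigcap\{\Lambda_k(U): U\text{ is a unitary dilation of }T\}\supset\Lambda_k(T),
\]
and in particular $\hW(T)=\hL_1(T)$.

Halmos~\cite{Halmos} conjectured that
\begin{equation}\label{eq:halmos}
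\hW(T)=W(T),
\end{equation}
and Durszt~\cite{Durszt} found a normal counterexample. Later work went in two directions. In the first one, closures are taken. Choi and Li~\cite{ChoiLi} proved that $\overline{W(T)}$ is the intersection of the sets $\overline{W(U)}$. After several special cases~\cite{GauWu,CGP,GLW,BGT}, Bercovici and Timotin~\cite[Theorem~2.4]{BT} obtained the case $k=1$ of the formula
\begin{equation}\label{eq:closed}
\overline{\Lambda_k(T)}=\bigcap_\Omega\overline{\Lambda_k(U(\Omega))}\qquad(n<\infty).
\end{equation}
For general $k$ it is due to Gau, Li and Wu~\cite{GLW} in finite dimensions and to Dey and Mukherjee~\cite{DM2} in infinite dimensions. In the second direction one asks which contractions satisfy~\eqref{eq:halmos} as it stands. Wu~\cite{Wu} answered this for normal contractions. Dey and Mukherjee~\cite{DM1} extended his result to all ranks, again for normal $T$, and left the general case open.

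We determine $\hL_k(T)$ for every $T$ and every $k$. By an \emph{arc} we always mean an open arc $I\subset\bbT$ with two distinct endpoints $\alpha,\beta$. Its \emph{chord} $c_I$ is the open segment joining them. If $\gamma$ is the midpoint of $I$, set
\[
\ell_I(z)=\Re\bigl(\bar\gamma(\alpha-z)\bigr),\qquad Q_I=\Re\bigl(\bar\gamma(\alpha-T)\bigr),\qquad R_\alpha=2-2\Re(\bar\alpha T).
\]
The affine function $\ell_I$ vanishes on $\overline{c_I}$, is negative on $I$, and is positive on $\bbT\setminus\overline I$. Neither $\ell_I$ nor $Q_I$ changes when $\alpha$ is replaced by $\beta$. Let $\nu(I)$ be the rank of the spectral projection of $Q_I$ for $(-\infty,0)$, and define
\begin{gather*}
\NN_\alpha(I)=\{y\in\HH: R_\alpha^{1/2}y\in\ran|Q_I|^{1/2}\}^\perp,\\
\delta_\alpha(I)=\dim\NN_\alpha(I),\qquad\delta(I)=\min\{\delta_\alpha(I),\delta_\beta(I)\}.
\end{gather*}
The condition $\delta_\alpha(I)=0$ is Ando's criterion~\cite{Ando} for $R_\alpha$ to be absolutely continuous with respect to $|Q_I|$. The main result, Theorem~\ref{th:main}, is the formula
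\begin{equation}\label{eq:main}
\begin{split}
\hL_k(T)={}&\{w\in\bbD:\nu(I)+\delta(I)\ge k\text{ whenever }w\in c_I\}\\
&\cup\{w\in\bbT:\dim\ker(T-w)\ge k\},
\end{split}
\end{equation}
together with the fact that, for equal defect numbers,
\begin{equation}\label{eq:economical}
\hL_k(T)=\bigcap_\Omega\Lambda_k(U(\Omega))\qquad(n\le\infty).
\end{equation}
Thus any point excluded by some unitary dilation is excluded by an $n$-dilation, even if it lies on the boundary of $\Lambda_k(T)$. For points of $\bbD$ one needs only the parameters $\Omega=\alpha\Theta_T(\alpha)$ with $\alpha\in\bbT$, where $\Theta_T$ is the characteristic function of $T$. This family does not depend on $k$. For finite $k$ it also yields~\eqref{eq:closed}, with one real parameter in place of $n^2$ and with no restriction on $n$ (Corollary~\ref{co:closed}).

The dilations are constructed in Section~\ref{se:extremal} and identified in Section~\ref{se:theta}. The main result is proved in Section~\ref{se:main}, and Section~\ref{se:chords} puts it in geometric form. For instance, if $\|T\|<1$, or if $T$ is completely nonunitary and $n=1$, then $\hW(T)$ is the intersection of the open half-planes containing $W(T)$. The examples in Section~\ref{se:examples} show that for $n=2$ the set $W(T)$ no longer determines whether~\eqref{eq:halmos} holds, so an invariant such as $\delta$ cannot be avoided.

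\section{Extremal dilations}\label{se:extremal}

When $U$ is a unitary dilation of $T$ on $\KK$, we write $E$ for its spectral measure and $\mu_x=\<E(\cdot)x,x\>$. If $\alpha$ is an endpoint of $I$, then
\begin{equation}\label{eq:compress}
P_\HH\ell_I(U)x=Q_Ix,\qquad\|(U-\alpha)x\|=\|R_\alpha^{1/2}x\|\qquad(x\in\HH).
\end{equation}
Once $I$ is fixed, $\HH_-$ denotes the spectral subspace of $Q_I$ for $(-\infty,0)$ and $P_-$ the projection onto it. We also put $\kappa(I)=\dim\ker Q_I$. The aim of this section is to minimize the rank of $E$ on open and half-open arcs.

\begin{lemma}\label{le:N}
A vector $g$ belongs to $\NN_\alpha(I)$ if and only if there are $x_j\in\HH$ with $|Q_I|^{1/2}x_j\to0$ and $R_\alpha^{1/2}x_j\to g$. If $\alpha$ is not an eigenvalue of $T$ then $\delta_\alpha(I)\ge\kappa(I)$, and if $\alpha\notin\sigma(T)$ then $\delta_\alpha(I)=\kappa(I)$.
\end{lemma}

\begin{proof}
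The orthogonal complement of $\{|Q_I|^{1/2}x\oplus R_\alpha^{1/2}x:x\in\HH\}$ consists of the vectors $u\oplus y$ with $|Q_I|^{1/2}u+R_\alpha^{1/2}y=0$. The vector $0\oplus g$ is orthogonal to all of these exactly when $g\in\NN_\alpha(I)$, which is the first assertion. It follows that $\NN_\alpha(I)\supset R_\alpha^{1/2}\ker Q_I$, with equality if $R_\alpha$ is invertible. The rest is a consequence of the inequality $\|R_\alpha^{1/2}x\|\ge\|(T-\alpha)x\|$, which follows from~\eqref{eq:compress}.
\end{proof}

By this lemma and~\eqref{eq:compress}, the subspace
\begin{equation}\label{eq:N'}
\NN'=\{f\in\KK:(U-\alpha)x_j\to f\text{ and }|Q_I|^{1/2}x_j\to0\text{ for some }x_j\in\HH\}
\end{equation}
is an isometric copy of $\NN_\alpha(I)$, whatever the dilation $U$.

\begin{proposition}\label{pr:lower}
If $U$ is a unitary dilation of $T$ and $I$ is an arc with endpoints $\alpha,\beta$, taken in either order, then
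\begin{equation}\label{eq:lower}
\rank E(I)\ge\nu(I),\qquad\rank E(I\cup\{\beta\})\ge\nu(I)+\delta_\alpha(I).
\end{equation}
\end{proposition}

\begin{proof}
If $x\in\HH_-$ and $E(I)x=0$, then $\<Q_Ix,x\>=\int\ell_I\,d\mu_x\ge0$, so $x=0$. This gives the first inequality.

For the second, put $J=I\cup\{\beta\}$. We may suppose that $\rank E(J)<\infty$, and it suffices to show that the linear map
\[
\HH_-\oplus\NN'\ni(x,f)\mapsto E(J)\bigl((U-\alpha)x+f\bigr)
\]
is one-to-one. Let $(x,f)$ be in its kernel, choose $x_j$ for $f$ as in~\eqref{eq:N'}, and set $y_j=x+x_j$. Then $(U-\alpha)E(J)y_j\to0$. As $U-\alpha$ is one-to-one on the finite dimensional space $E(J)\KK$, we get $E(J)y_j\to0$, and hence
\[
0\le\int|\ell_I|\,d\mu_{y_j}=\<Q_Iy_j,y_j\>+2\int_I|\ell_I|\,d\mu_{y_j}\longrightarrow\<Q_Ix,x\>.
\]
Since $x\in\HH_-$, this forces $x=0$ and $|\ell_I(U)|^{1/2}x_j\to0$. Therefore
\[
\ell_I(U)f=\lim_j\,(U-\alpha)\ell_I(U)x_j=0,
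\]
that is, $f\in\ker(U-\alpha)\oplus\ker(U-\beta)$. But $f$ is orthogonal to the first summand because it lies in the closure of $\ran(U-\alpha)$, and to the second because $E(J)f=0$. So $f=0$.
\end{proof}

We say that $U$ is \emph{extremal at} $\alpha\in\bbT$ if $\HH$ is dense in $\KK$ for the seminorm
\[
p(x)=\bigl\||U-\alpha|^{1/2}x\bigr\|.
\]

\begin{proposition}\label{pr:equality}
If $U$ is extremal at $\alpha$, then both relations in~\eqref{eq:lower} are equalities, for every arc $I$ having $\alpha$ as an endpoint.
\end{proposition}

\begin{proof}
Since $|\ell_I(\zeta)|\le|\zeta-\alpha|\le2$ on $\bbT$, we have
\begin{equation}\label{eq:p}
\bigl\||\ell_I(U)|^{1/2}x\bigr\|\le p(x),\qquad\|(U-\alpha)x\|\le\sqrt2\,p(x)\qquad(x\in\KK).
\end{equation}
If $f_1,\dots,f_r\in E(I)\KK$ are linearly independent, the matrix $(\<\ell_I(U)f_i,f_j\>)$ is negative definite. By~\eqref{eq:p}, so is $(\<Q_Ix_i,x_j\>)$ when $x_i\in\HH$ and the numbers $p(x_i-f_i)$ are small. Thus $r\le\nu(I)$, and the first equality follows.

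It remains to show that $\ker(U-\beta)\subset\NN'$ when $\nu(I)<\infty$. Let $Uf=\beta f$ and take $x_j\in\HH$ with $p(x_j-f)\to0$. By~\eqref{eq:p}, $(U-\alpha)x_j\to(\beta-\alpha)f$ and $|\ell_I(U)|^{1/2}x_j\to0$. The latter relation gives $Q_Ix_j\to0$ and $\<Q_Ix_j,x_j\>\to0$. Since $Q_I$ is invertible on the finite dimensional space $\HH_-$, we have $P_-x_j\to0$, and so
\[
\<|Q_I|x_j,x_j\>=\<Q_Ix_j,x_j\>-2\<Q_IP_-x_j,P_-x_j\>\to0.
\]
Hence $(\beta-\alpha)f\in\NN'$.
\end{proof}

Let $\Gamma$ be the set of all endpoints of arcs $I$ with $\nu(I)<\infty$. The dilations used in~\cite{BT} have a point $\alpha\notin\sigma(T)$ as an eigenvalue of the largest possible multiplicity. We need a substitute which works for $\alpha\in\sigma(T)$ and for infinite defect numbers. It is found by sending $\alpha$ to infinity and taking a Friedrichs extension, whose extremal role among selfadjoint extensions goes back to Kre\u\i n~\cite{Krein}. We use only the following fact~\cite[Ch.~VI, \S2]{Kato}: a densely defined symmetric operator $S$ which is bounded below has a selfadjoint extension $A$, bounded below, such that $\dom S$ is dense in $\dom|A|^{1/2}$ for the graph norm of $|A|^{1/2}$.

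\begin{proposition}\label{pr:existence}
If $\alpha\in\Gamma$, then the defect numbers of $T$ have a common value $n\le\infty$, and some $n$-dilation of $T$ is extremal at $\alpha$.
\end{proposition}

\begin{proof}
Take $I=\{\alpha e^{i\epsilon t}:0<t<\phi\}$ with $\nu(I)<\infty$, where $\epsilon=\pm1$ and $0<\phi<2\pi$. With $B=-2\epsilon\Im(\bar\alpha T)$ we have
\begin{equation}\label{eq:pencil}
2Q_I=\cos(\phi/2)R_\alpha+\sin(\phi/2)B.
\end{equation}
Let $\KK=\HH\oplus\DD_T$, let $V:\HH\to\KK$ be the isometry $Vx=Tx\oplus D_Tx$, and put $Zx=\alpha x-Vx$. Denote by $P$ the projection of $\KK$ onto $\MM=\overline{Z\HH}$. Expanding the scalar products, we find
\[
\<Zx,Zy\>=\<R_\alpha x,y\>,\qquad\<\epsilon i(\alpha x+Vx),Zy\>=\<Bx,y\>\qquad(x,y\in\HH).
\]
As $B$ is selfadjoint, the second identity shows that $Zx=0$ implies $Bx=0$, and then $P(\alpha x+Vx)=0$. Hence
\[
SZx=\epsilon iP(\alpha x+Vx)
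\]
defines a symmetric operator $S$ in $\MM$ with dense domain $Z\HH$.

We check that $S$ is bounded below. By~\eqref{eq:pencil}, the operator
\[
S'=\tfrac12\bigl(\cos(\phi/2)+\sin(\phi/2)S\bigr)
\]
satisfies $\<S'Zx,Zy\>=\<Q_Ix,y\>$. Since $\dim\HH_-<\infty$, there is $C>0$ such that $\|S'Zy\|^2\le-C\<Q_Iy,y\>$ for $y\in\HH_-$. Given $x\in\HH$, the nonnegative number $a=-\<Q_IP_-x,P_-x\>$ satisfies
\[
a=-\<S'ZP_-x,Zx\>\le(Ca)^{1/2}\|Zx\|,
\]
and so $\<S'Zx,Zx\>\ge-a\ge-C\|Zx\|^2$. As $\sin(\phi/2)>0$, our claim follows.

Let $A$ be the Friedrichs extension of $S$, and define a unitary operator on $\KK=\MM\oplus\MM^\perp$ by
\[
U=\alpha(A-\epsilon i)(A+\epsilon i)^{-1}\oplus\alpha .
\]
For $x\in\HH$ we have $(A+\epsilon i)Zx=2\epsilon i\alpha Px$ and $(A-\epsilon i)Zx=2\epsilon iPVx$, whence $UPx=PVx$. Also $U(1-P)x=\alpha(1-P)x=(1-P)Vx$. Thus $U|\HH=V$. The operator
$\left(\begin{smallmatrix}T&D_{T^*}\\D_T&-T^*\end{smallmatrix}\right):\HH\oplus\DD_{T^*}\to\KK$
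is unitary and extends $V$ as well. Its inverse composed with $U$ is therefore $1\oplus\Omega$ for a unitary $\Omega:\DD_T\to\DD_{T^*}$. So the defect numbers are equal and $U=U(\Omega)$.

Finally, $\alpha-U=2\epsilon i\alpha(A+\epsilon i)^{-1}P$. Consequently $(\alpha-U)y\in\dom A$ for $y\in\KK$, and
\[
2p(y-x)^2=\bigl\||A+\epsilon i|^{1/2}\bigl((\alpha-U)y-Zx\bigr)\bigr\|^2\qquad(x\in\HH).
\]
The norm $\||A+\epsilon i|^{1/2}u\|$ is equivalent to the graph norm of $|A|^{1/2}$, so a suitable $x$ makes the right side as small as we please.
\end{proof}

\section{The characteristic function}\label{se:theta}

Recall from~\cite[Ch.~VI]{SNF} that the characteristic function
\[
\Theta_T(z)=\bigl(-T+zD_{T^*}(1-zT^*)^{-1}D_T\bigr)\big|\DD_T\qquad(z\in\bbD)
\]
takes as values contractions from $\DD_T$ to $\DD_{T^*}$. For contractions of class $C_0(n)$, the spectrum of $U(\Omega)$ is described in~\cite{BGT} in terms of the operators $\zeta\Theta_T(\zeta)-\Omega$, and this suggests the parameter of an extremal dilation. The first assertion below is an analogue of the description of the Friedrichs extension by a limit of the Weyl function~\cite{DerMal}.

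\begin{theorem}\label{th:extremal}
For every $\alpha\in\Gamma$ the strong limit $\Theta_T(\alpha)=\lim_{r\nearrow1}\Theta_T(r\alpha)$ exists and is unitary. The spectral measure $E_\alpha$ of the dilation
\[
U_\alpha=U(\alpha\Theta_T(\alpha))
\]
satisfies, for every $\beta\ne\alpha$ and both arcs $I$ with endpoints $\alpha$ and $\beta$,
\[
\rank E_\alpha(I)=\nu(I),\qquad\rank E_\alpha(I\cup\{\beta\})=\nu(I)+\delta_\alpha(I).
\]
No unitary dilation of $T$ gives a smaller value to any of these ranks.
\end{theorem}

\begin{proof}
Let $U=U(\Omega)$ be given by Proposition~\ref{pr:existence}. In view of Propositions~\ref{pr:lower} and~\ref{pr:equality}, we need only prove that $\Theta_T(r\alpha)\to\bar\alpha\Omega$ strongly. Write $z=r\alpha$ with $0<r<1$.

By Proposition~\ref{pr:equality}, $E$ has finite rank on an arc ending at $\alpha$. It therefore vanishes on $\{\alpha e^{i\epsilon t}:0<t<t_0\}$ for some $\epsilon=\pm1$ and $t_0\in(0,\pi)$. For $t_0\le t\le2\pi$, the number $1-re^{-it}$ is a convex combination of $1$ and $2\sin(t/2)e^{i(\pi-t)/2}$, so its argument lies in $[-\pi/2,(\pi-t_0)/2]$. Hence the values $(1-z\bar\zeta)^{-1}$, $\zeta\in\sigma(U)$, stay in a fixed sector of opening less than $\pi$, and there is a constant $C$, independent of $r$, such that
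\begin{equation}\label{eq:sector}
\int\frac{d\mu_e(\zeta)}{|1-z\bar\zeta|}\le C\,\bigl|\<(1-zU^*)^{-1}e,e\>\bigr|\qquad(e\in\KK).
\end{equation}

Fix $d\in\DD_T$, and set
\[
h_r=z(1-zT^*)^{-1}D_Td\in\HH,\qquad e_r=d-z\Omega^*\Theta_T(z)d\in\DD_T.
\]
Formula~\eqref{eq:UOmega} gives $(1-zU^*)(h_r+d)=e_r$, so $\<(1-zU^*)^{-1}e_r,e_r\>=\<d,e_r\>$. For $x\in\HH$, the Cauchy--Schwarz inequality and~\eqref{eq:sector} now yield
\[
|\<e_r,d\>|^2=|\<e_r,d-x\>|^2\le C\,|\<e_r,d\>|\int|1-z\bar\zeta|\,d\mu_{d-x}(\zeta).
\]
Therefore $\limsup_{r\nearrow1}|\<e_r,d\>|\le Cp(d-x)^2$. Since $U$ is extremal at $\alpha$, it follows that $\<e_r,d\>\to0$. From $\|d-e_r\|\le\|d\|$ we get $\|e_r\|^2\le2\Re\<e_r,d\>\to0$, as required.
\end{proof}

The case $\nu(I)=0$ of the first equality is the constrained dilation theorem of~\cite{ChoiLi}. Note also that $\Gamma\supset\bbT\setminus\sigma(T)$: if $R_\alpha$ is invertible, then $Q_I\ge0$ for small $\phi$ by~\eqref{eq:pencil}. In particular, when $\|T\|<1$ the dilations $U_\alpha$ form a real analytic loop.

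\section{The intersection formula}\label{se:main}

For a selfadjoint operator $Y$, denote by $\lambda_k(Y)$ the supremum, over subspaces $\FF$ of dimension $k$, of $\min\{\<Yx,x\>:x\in\FF,\ \|x\|=1\}$. If $k$ is finite and $X$ is a bounded operator on a space of dimension at least $k$, then
\begin{equation}\label{eq:LS}
\overline{\Lambda_k(X)}=\{w\in\bbC:\Re(\bar\gamma w)\le\lambda_k(\Re(\bar\gamma X))\text{ for all }\gamma\in\bbT\}.
\end{equation}
This is a theorem of Li and Sze~\cite{LS} in finite dimensions, where the closure is superfluous, and of Li, Poon and Sze~\cite[Theorem~2.1]{LPS} in general.

The next lemma is the unitary case of a description of $\Lambda_k$ for normal operators, due to Durszt~\cite{Durszt} for $k=1$ and to Dey and Mukherjee~\cite{DM1} for all $k$. We include a short proof.

\begin{lemma}\label{le:unitary}
Let $U$ be unitary and $w\in\bbD$. Then $w\in\Lambda_k(U)$ if and only if $\rank E(I\cup\{\beta\})\ge k$ for every arc $I$ with $w\in c_I$ and each endpoint $\beta$ of $I$.
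\end{lemma}

\begin{proof}
Suppose that $w\in\Lambda_k(U)\cap c_I$ and $\rank E(I\cup\{\beta\})<k$. There is then a unit vector $x$ with $\<Ux,x\>=w$ and $E(I\cup\{\beta\})x=0$. Since $\int\ell_I\,d\mu_x=\ell_I(w)=0$, the measure $\mu_x$ is concentrated at the other endpoint of $I$. This contradicts $|w|<1$.

For the converse, let first $k<\infty$. For each $\theta\in\bbR$, the points $\zeta\in\bbT$ with $\arg(\zeta-w)\in(\theta-\pi/2,\theta+\pi/2]$ form a set $I\cup\{\beta\}$ with $w\in c_I$. So, for some $\eta>0$, the spectral subspace corresponding to
\[
\{\zeta\in\bbT:\arg(\zeta-w)\in[\theta-\pi/2+\eta,\theta+\pi/2]\}
\]
contains a subspace $\FF_\theta^+$ of dimension $k$. The quadratic form of $\Re(e^{-i\theta'}(U-w))$ is nonnegative on $\FF_\theta^+$ for all $\theta'\in[\theta,\theta+\eta]$. The other endpoint gives, in the same way, a subspace $\FF_\theta^-$ which serves for $\theta'\in[\theta-\eta',\theta]$ with some $\eta'>0$. Finitely many of the intervals $(\theta-\eta',\theta+\eta)$ cover $[0,2\pi]$. Let $X$ be the compression of $U$ to the span of the corresponding spaces $\FF_\theta^\pm$. Then $\lambda_k(\Re(\bar\gamma(X-w)))\ge0$ for all $\gamma\in\bbT$, and the finite dimensional case of~\eqref{eq:LS} gives $w\in\Lambda_k(X)\subset\Lambda_k(U)$.

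If $k=\infty$, we now know that $w\in\Lambda_{3j+1}(U)$ for all $j\ge0$. We can thus choose inductively unit vectors $x_{j+1}$ with $\<Ux_{j+1},x_{j+1}\>=w$ which are orthogonal to $x_i$, $Ux_i$ and $U^*x_i$ for $i\le j$. The compression of $U$ to their closed span is $w$.
\end{proof}

\begin{lemma}\label{le:circle}
For each $w\in\bbT$ there is a unitary dilation $U$ of $T$ with $\ker(U-w)\subset\ker(T-w)$. If both defect numbers equal $n\le\infty$, it can be taken to be an $n$-dilation.
\end{lemma}

\begin{proof}
Start with any unitary dilation $U$ on $\KK$, and for $\lambda\in\bbT$ let $U^{(\lambda)}=U(1_\HH\oplus\lambda1_{\KK\ominus\HH})$. This is a unitary dilation of $T$, and it is an $n$-dilation if $U$ is one. Let $h\oplus d$ and $h'\oplus d'$ be eigenvectors of $U^{(\lambda)}$ and $U^{(\lambda')}$, respectively, for the eigenvalue $w$. Taking the scalar product of their images, we get
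\[
\<h,h'\>+\<d,d'\>=\<h,h'\>+\lambda\overline{\lambda'}\<d,d'\>,
\]
so $d\perp d'$ if $\lambda\ne\lambda'$. By separability, $\ker(U^{(\lambda)}-w)\subset\HH$ for all but countably many $\lambda$, and any such $\lambda$ will do.
\end{proof}

\begin{theorem}\label{th:main}
Let $T$ be a contraction and $1\le k\le\infty$.
\begin{enumerate}
\item The set $\hL_k(T)$ is given by~\eqref{eq:main}.
\item $\hL_k(T)\cap\bbD=\{w\in\bbD:w\in\Lambda_k(U_\alpha)\text{ for all }\alpha\in\Gamma\}$.
\item If $\dim\DD_T=\dim\DD_{T^*}=n\le\infty$, then
\[
\hL_k(T)=\bigcap\{\Lambda_k(U):U\text{ is an $n$-dilation of }T\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $w\in\bbD$. If $\nu(I)+\delta(I)\ge k$ whenever $w\in c_I$, then Proposition~\ref{pr:lower} and Lemma~\ref{le:unitary} show that $w\in\Lambda_k(U)$ for every unitary dilation $U$. Otherwise there is an arc $I$ with $w\in c_I$ whose endpoints $\alpha,\beta$ can be labeled so that $\nu(I)+\delta_\alpha(I)<k$. Then $\alpha\in\Gamma$, and $\rank E_\alpha(I\cup\{\beta\})<k$ by Theorem~\ref{th:extremal}. So $w\notin\Lambda_k(U_\alpha)$ by Lemma~\ref{le:unitary}. This proves (2), as well as (1) and (3) inside $\bbD$.

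For $w\in\bbT$ and any contraction $X$, the equality case of the Cauchy--Schwarz inequality shows that $w\in\Lambda_k(X)$ exactly when $\dim\ker(X-w)\ge k$. The remaining part of (1) and (3) thus follows from Lemma~\ref{le:circle}.
\end{proof}

The same dilations give a sharper form of~\eqref{eq:closed}.

\begin{corollary}\label{co:closed}
For every contraction $T$ and every finite $k\le\dim\HH$,
\[
\overline{\Lambda_k(T)}=\{w\in\overline\bbD:w\in\overline{\Lambda_k(U_\alpha)}\text{ for all }\alpha\in\Gamma\}.
\]
In particular, $\hL_k(T)\subset\overline{\Lambda_k(T)}$.
\end{corollary}

\begin{proof}
One inclusion is clear. If $w\in\overline\bbD\setminus\overline{\Lambda_k(T)}$, then~\eqref{eq:LS} provides $\gamma\in\bbT$ and $b\in(-1,1)$ such that $\lambda_k(\Re(\bar\gamma T))<b<\Re(\bar\gamma w)$. The arc $I=\{\zeta\in\bbT:\Re(\bar\gamma\zeta)>b\}$ satisfies $\nu(I)<k$ and $\ell_I(w)<0$. If $\alpha$ is one of its endpoints, then $\rank E_\alpha(I)<k$, so every subspace of dimension $k$ contains a unit vector annihilated by $E_\alpha(I)$. Hence $\ell_I\ge0$ on $\Lambda_k(U_\alpha)$, and $w\notin\overline{\Lambda_k(U_\alpha)}$.
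\end{proof}

\section{Chords in the boundary}\label{se:chords}

Throughout this section we assume that $T$ has no eigenvalues on $\bbT$, as is the case when $T$ is completely nonunitary. Then $W(T)$ and all the sets $\hL_k(T)$ lie in $\bbD$. The two arcs with a given chord have opposite operators $Q_I$, so $\kappa(I)$ and $\delta(I)$ depend only on $c_I$.

Let $\Lambda_k^e(T)$ be the set of $w\in\bbC$ such that, for every $\gamma\in\bbT$, the spectral projection of $\Re(\bar\gamma(T-w))$ for $[0,\infty)$ has rank at least $k$. The set $W^e(T)=\Lambda_1^e(T)$ is the intersection of the open half-planes which contain $W(T)$. Following Fenchel~\cite{Fenchel}, an intersection of open half-planes is called \emph{evenly convex}; thus $W^e(T)$ is the evenly convex hull of $W(T)$. Since $\Lambda_k^e(T)\subset W^e(T)\subset\bbD$, and $Q_I=-\Re(\bar\gamma(T-w))$ when $w\in c_I$, we have
\begin{equation}\label{eq:even}
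\Lambda_k^e(T)=\{w\in\bbD:\nu(I)+\kappa(I)\ge k\text{ whenever }w\in c_I\}.
\end{equation}
The normal case of the next theorem is the one treated in~\cite{Wu,DM1}.

\begin{theorem}\label{th:even}
Let $T$ be a contraction without eigenvalues on $\bbT$, and $1\le k\le\infty$.
\begin{enumerate}
\item $\Lambda_k^e(T)\subset\hL_k(T)$, and each point of the difference lies on a chord with both endpoints in $\sigma(T)$.
\item If both defect numbers equal $n<\infty$, then $\hL_{k+\lfloor n/2\rfloor}(T)\subset\Lambda_k^e(T)$.
\item $\hL_k(T)=\Lambda_k^e(T)$ if $\sigma(T)\cap\bbT$ has at most one point, if both defect numbers equal $1$, or if $T$ is normal.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{le:N}, $\delta(I)\ge\kappa(I)$, with equality unless both endpoints of $I$ are in $\sigma(T)$. Now compare~\eqref{eq:main} with~\eqref{eq:even}.

(2) We count dimensions as in~\cite[Lemma~2.3]{BT}. Let $I$ have endpoints $\alpha,\beta$ and $\nu(I)<\infty$. Since $\rank E_\alpha(I)=\nu(I)$, Proposition~\ref{pr:lower}, applied to $U_\alpha$ with the endpoints in both orders, shows that
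\[
\ker\ell_I(U_\alpha)=\ker(U_\alpha-\alpha)\oplus\ker(U_\alpha-\beta)
\]
has dimension at least $2\delta(I)$. Its intersection with $\HH$ has codimension at most $n$ in it and is contained in $\ker Q_I$. Thus $2\delta(I)\le n+\kappa(I)$, whence $\delta(I)\le\kappa(I)+\lfloor n/2\rfloor$. Compare again~\eqref{eq:main} with~\eqref{eq:even}.

(3) The first two cases follow from (1) and (2). If $T$ is normal, $Q_I$ commutes with $R_\alpha$. Then $\NN_\alpha(I)\subset\ker Q_I$ by Lemma~\ref{le:N}, so $\delta(I)=\kappa(I)$.
\end{proof}

For $k=1$ the difference in (1) is made of whole chords. Call a chord $c_I$ \emph{singular} if $c_I\cap W(T)=\emptyset$ and $\delta(I)>0$.

\begin{theorem}\label{th:halmos}
Let $T$ be a contraction without eigenvalues on $\bbT$. The singular chords are contained in $\partial W(T)$, and $\hW(T)$ is the union of $W^e(T)$ and these chords. Consequently, $\hW(T)=W(T)$ if and only if $W(T)$ is evenly convex and there are no singular chords.
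\end{theorem}

\begin{proof}
Let $c_I$ be singular. The convex set $W(T)\subset\bbD$ lies strictly on one side of it, so $\kappa(I)=0<\delta(I)$. By Lemma~\ref{le:N}, both endpoints of $I$ belong to $\sigma(T)\subset\overline{W(T)}$, and hence $c_I\subset\partial W(T)$. If $w\in c_I$ lies on a different chord $c_{I'}$, then $I'$ contains one of these endpoints. So $\ell_{I'}$ takes a negative value on $W(T)$, that is, $\nu(I')\ge1$. By~\eqref{eq:main}, $w\in\hW(T)$.

Conversely, if $w\in\hW(T)\setminus W^e(T)$, then $w\in c_I$ for an arc with $\nu(I)=\kappa(I)=0$. This chord misses $W(T)$, and $\delta(I)>0$ by~\eqref{eq:main}.
\end{proof}

For finite defect numbers we can say exactly what happens to~\eqref{eq:closed} when the closures are dropped.

\begin{theorem}\label{th:finite}
Let $T$ be a contraction without eigenvalues on $\bbT$, with $\dim\DD_T=\dim\DD_{T^*}=n<\infty$.
\begin{enumerate}
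\item For finite $k\le\dim\HH$, the set $\bigcap_\Omega\Lambda_k(U(\Omega))$ is obtained from $\overline{\Lambda_k(T)}\cap\bbD$ by removing the chords of those arcs $I$ which are components of $\bbT\setminus\sigma_e(T)$ and satisfy $\nu(I)+\delta(I)<k$.
\item The equality $W(T)=\bigcap_\Omega W(U(\Omega))$ fails if and only if $\partial W(T)$ contains a segment $[\alpha,w]$, where $\alpha$ is an endpoint of an arc $I$ with $\delta(I)>0$ and $w\in c_I$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main}(3), the two intersections are $\hL_k(T)$ and $\hW(T)$. Every $n$-dilation $U$ differs from $T\oplus0$ by an operator of finite rank, so $\sigma_e(U)=\sigma_e(T)$.

(1) By Corollary~\ref{co:closed} and~\eqref{eq:main}, $\hL_k(T)$ is contained in the set described. Suppose that $w\in\overline{\Lambda_k(T)}\cap\bbD$ is not in $\hL_k(T)$, so that $w\in c_I$ for an arc with $\nu(I)+\delta(I)<k$. We must show that $I$ is a component of $\bbT\setminus\sigma_e(T)$. Let $\alpha,\beta$ be its endpoints. Since $\rank E_\alpha(I)<\infty$, the arc $I$ misses $\sigma_e(U_\alpha)=\sigma_e(T)$.

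The spectral subspace $\HH_+$ of $Q_I$ for $(0,\infty)$ has codimension $\nu(I)+\kappa(I)<k$. Hence there are unit vectors $x_j\in\HH_+$ with $\<Tx_j,x_j\>\to w$. Then $\<Q_Ix_j,x_j\>\to0$, and since $Q_I$ is positive and one-to-one on $\HH_+$, we have $x_j\to0$ weakly. A weak* limit point $\mu$ of the measures $\<E_\alpha(\cdot)x_j,x_j\>$ is therefore a probability measure on $\sigma_e(U_\alpha)\subset\bbT\setminus I$, with barycenter $w$. As $\int\ell_I\,d\mu=0$, it is concentrated on $\{\alpha,\beta\}$, and it charges both points because $|w|<1$. Thus $\alpha,\beta\in\sigma_e(T)$.

(2) Let $[\alpha,w]$ be such a segment. It lies on a support line of $W(T)$, so, passing to the opposite arc if necessary, we may assume that $\nu(I)=0$. If $v\in(\alpha,w)$, any chord $c_{I'}\ne c_I$ through $v$ separates the points $\alpha,w\in\overline{W(T)}$, so $\nu(I')\ge1$. Hence $(\alpha,w)\subset\hW(T)$ by~\eqref{eq:main}. On the other hand, $\ell_I(U_\alpha)\ge0$, so $\ker Q_I\subset\ker\ell_I(U_\alpha)$. The latter space is the sum of two eigenspaces of $U_\alpha$, each of which meets $\HH$ trivially and thus has dimension at most $n$. Therefore
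\[
W(T)\cap c_I=\{\<Tx,x\>:x\in\ker Q_I,\ \|x\|=1\}
\]
is a compact subset of $\bbD$, and it cannot contain $(\alpha,w)$.

Conversely, let $w\in\hW(T)\setminus W(T)$. By Corollary~\ref{co:closed}, $w\in\partial W(T)\cap\bbD$, so $w\in c_I$ for an arc with $Q_I\ge0$. Then $\delta(I)>0$ by~\eqref{eq:main}. If an endpoint $\alpha$ of $I$ is in $\sigma(T)$, then $[\alpha,w]\subset\partial W(T)$ and we are done. Otherwise $\ell_I$ has no zeros on $\sigma_e(T)$, so $\ell_I(U)$ is Fredholm for any $n$-dilation $U$, and so is its compression $Q_I$. Unit vectors with $\<Tx_j,x_j\>\to w$ satisfy $Q_Ix_j\to0$, and hence have a convergent subsequence. This gives $w\in W(T)$, a contradiction.
\end{proof}

\section{Examples}\label{se:examples}

Let $I$ be the upper open semicircle, $m$ arc length measure on the lower one, and $G=\{z\in\bbD:\Im z<0\}$. Thus $c_I=(-1,1)$ and $\ell_I(z)=-\Im z$. For $F\subset\{1,-1\}$, let $m_F$ be the sum of $m$ and unit masses at the points of $F$. Denote by $M_F$ multiplication by the variable on $L^2(m_F)$, and by $T_F$ its compression to the space $\HH$ of functions with integral zero.

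Both defect numbers of $T_F$ equal $1$, because $\HH$ has codimension one and is invariant for neither $M_F$ nor $M_F^*$. A unitary summand of $T_F$ would act on a reducing subspace of $M_F$ orthogonal to the constants, so $T_F$ is completely nonunitary. Lemma~\ref{le:unitary} gives $G\subset\Lambda_\infty(M_F)$, and this inclusion survives compression to a subspace of codimension one. Thus
\begin{equation}\label{eq:G}
G\subset\Lambda_\infty(T_F)\subset W(T_F)\subset G\cup(-1,1),
\end{equation}
and the real points of $W(T_F)$ come from the functions in $\HH$ supported on $F$.

For $\alpha=\pm1$ we have $\int|\zeta-\alpha|^{-1}dm(\zeta)=\infty$. The functional $x\mapsto\int x\,dm_F$ is then discontinuous for the seminorm $p$, so its kernel $\HH$ is dense and $M_F$ is extremal at $\alpha$. By Proposition~\ref{pr:equality}, the invariants of $T_F$ are
\begin{equation}\label{eq:deltaF}
\nu(I)=0,\qquad\delta_\alpha(I)=\begin{cases}1&\text{if }-\alpha\in F,\\0&\text{if }-\alpha\notin F.\end{cases}
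\end{equation}

\begin{example}
For $F=\{1,-1\}$ we get $W(T_F)=G\cup\{0\}$, a numerical range which also occurs in~\cite[Example~7.5]{BT}. By Theorem~\ref{th:even}(3), $\hW(T_F)=G\cup(-1,1)$. So~\eqref{eq:halmos} can fail for completely nonunitary contractions with defect numbers~$1$.
\end{example}

\begin{example}\label{ex:two}
Write $T_\pm=T_{\{\pm1\}}$, and let $T'=T_+\oplus T_+$ and $T''=T_+\oplus T_-$. Both operators are completely nonunitary with defect numbers $2$, and by~\eqref{eq:G} all their numerical ranges, of every rank, equal the open set $G$. The numbers $\delta_\alpha(I)$ are additive under direct sums, so~\eqref{eq:deltaF} gives $\delta(I)=\min\{0,2\}=0$ for $T'$ and $\delta(I)=\min\{1,1\}=1$ for $T''$. By Theorem~\ref{th:halmos},
\[
\hW(T')=G,\qquad\hW(T'')=G\cup(-1,1).
\]
Thus singular chords exist, and the validity of~\eqref{eq:halmos} cannot be read from the sets $\Lambda_k(T)$. Nor is it preserved by direct sums, since $T_+$ and $T_-$ both satisfy~\eqref{eq:halmos}.
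\end{example}

\begin{example}
Let $T$ be the direct sum of $j$ copies of $T''$, where $1\le j\le\infty$. Again $\Lambda_k(T)=\Lambda_k^e(T)=G$ for all $k$, while now $\nu(I)+\delta(I)=j$. If $I'\ne I$ is an arc whose chord meets $(-1,1)$, then $\ell_{I'}$ is negative at some point of $G=\Lambda_\infty(T)$, and so $\nu(I')=\infty$. Formula~\eqref{eq:main} shows that $(-1,1)\subset\hL_k(T)$ exactly when $k\le j$. The phenomenon of Example~\ref{ex:two} therefore occurs in every rank. For finite $j$ the defect numbers are $n=2j$, and we see that $\lfloor n/2\rfloor$ cannot be lowered in Theorem~\ref{th:even}(2). Adding one more summand $T_+$ gives the same conclusion for $n=2j+1$.
\end{example}

\end{document}
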